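\documentclass[12pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Packing and covering directed triangles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tuza asked how many arcs are needed to meet all directed triangles of a directed graph that has at most $t$ pairwise arc-disjoint ones. Cooper, Grzesik, Kabela and Kr\'al' showed that $1.8t+o(n^2)$ arcs suffice, where $n$ is the number of vertices. We give a short proof of their theorem, which also lowers the factor to $6-3\sqrt2<1.758$. The factor comes from a single rounding rule, whose analysis takes a few lines. The passage from fractional to ordinary packings is made by a direct induction, which leaves the triangle removal lemma as the only external result needed.
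\end{abstract}

\section{Introduction}
\label{sec:intro}

Tuza~\cite{Tuz90} conjectured that the triangles of a graph with no $t+1$ edge-disjoint triangles can all be met by $2t$ edges. Haxell~\cite{Hax99} proved this with $2.87t$ in place of $2t$, and recent preprints lower the bound to $165t/59$~\cite{Wan26} and to $8t/3$~\cite{Third26}. Krivelevich~\cite{Kri95} settled two fractional relaxations of the conjecture. As observed by Yuster~\cite{Yus12}, his work and a theorem of Haxell and R\"odl~\cite{HaxR01} give the bound $2t+o(n^2)$ for graphs with $n$ vertices.

This paper concerns the directed analogue, also raised in~\cite{Tuz90}. Our directed graphs have no loops and no parallel arcs, but two vertices may be joined in both directions; directed multigraphs may in addition have parallel arcs. Let $\nu_t(D)$ be the size of a largest family of arc-disjoint directed triangles in $D$, and let $\tau_t(D)$ be the size of a smallest set of arcs meeting every directed triangle. McDonald, Puleo and Tennenhouse~\cite{McDonPT20} proved that $\tau_t(D)<2\nu_t(D)$ whenever $D$ has a directed triangle, and they proposed a stronger bound.

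\begin{conjecture}[McDonald et al.~\cite{McDonPT20}]
Every directed multigraph $D$ satisfies $\tau_t(D)\le 1.5\nu_t(D)$.
\end{conjecture}

Cooper, Grzesik, Kabela and Kr\'al'~\cite{CooGKK22} showed that $\tau_t(D)\le1.8\nu_t(D)+o(n^2)$ for $n$-vertex directed graphs, and that no factor below $1.5$ is possible in such a bound. Yuster~\cite{Yus23} extended their approach to other fixed directed graphs, without improving the factor for triangles. We give a simpler proof of the theorem of Cooper et al., with the slightly smaller factor
\[\rho=6-3\sqrt2=1.7573\ldots\]

\begin{theorem}
\label{thm:main}
Every directed graph $D$ with $n$ vertices satisfies $\tau_t(D)\le\rho\,\nu_t(D)+o(n^2)$.
\end{theorem}

The fractional theorem of~\cite{CooGKK22} holds with the same factor; the notation is explained in Section~\ref{sec:prelim}.

\begin{theorem}
\label{thm:fract}
Every arc-weighted directed multigraph $D$ satisfies $\tau_t(D)\le\rho\,\nu^*_t(D)$.
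\end{theorem}

The proof in~\cite{CooGKK22} has two parts. In the first, arcs of large value in an optimal fractional cover are removed by induction, the vertices are split randomly into two sets, and one of three systems of thresholds is applied; the cost is then estimated by complementary slackness and a case analysis. In Section~\ref{sec:fract}, we replace all of this by one rule, whose cost is estimated for each arc separately. The idea of letting random vertex labels determine thresholds is taken from~\cite{CooGKK22}, and rounding by thresholds with a constant sum goes back to Lov\'asz's theorem on partite hypergraphs, see~\cite{AhaHK96}. Our contribution is to choose thresholds that telescope around every directed triangle.

The second part of the proof in~\cite{CooGKK22} uses regularity partitions and a theorem of Nutov and Yuster~\cite{NutY07}, which rests on the regularity lemma and on the Frankl--R\"odl theorem on hypergraph matchings~\cite{FraR85}. In the form stated in~\cite[Section~2]{Yus23}, their theorem gives $\nu^*_t(D)\le\nu_t(D)+o(n^2)$ for $n$-vertex directed graphs. So, for a reader who accepts this result, the proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:fract}. In Section~\ref{sec:nfract}, we show that it is not needed: an elementary induction and the triangle removal lemma suffice.

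\section{Preliminaries}
\label{sec:prelim}

From now on, a \emph{triangle} of a directed multigraph $D$ is a set of three arcs forming a directed cycle. The sets of arcs and of triangles of $D$ are denoted by $E(D)$ and $T(D)$, and $D\setminus F$ arises from $D$ by deleting the arcs of $F$. For a real function $f$ and a finite subset $X$ of its domain, we put $f(X)=\sum_{x\in X}f(x)$.

In an \emph{arc-weighted} directed multigraph, each arc $e$ has a weight $w(e)\ge0$, and $\tau_t(D)$ is the least weight of a set of arcs meeting all triangles. In the unweighted case, all weights are one. A \emph{fractional triangle cover} is a function $c:E(D)\to[0,\infty)$ with $c(T)\ge1$ for all $T\in T(D)$, and its weight is $\sum_e w(e)c(e)$. A \emph{fractional triangle packing} is a function $m:T(D)\to[0,\infty)$ with $\sum_{T\ni e}m(T)\le w(e)$ for all $e\in E(D)$, and its weight is $\sum_T m(T)$. By linear programming duality, the largest weight $\nu^*_t(D)$ of a fractional triangle packing equals the least weight of a fractional triangle cover. We use this fact only for Theorem~\ref{thm:fract}.

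We will also need the triangle removal lemma of Ruzsa and Szemer\'edi~\cite{RuzS78}; a proof avoiding the regularity lemma was given by Fox~\cite{Fox11}.

\begin{theorem}
\label{thm:removal}
For every $\varepsilon>0$, there exists $\delta>0$ such that every undirected graph with $n$ vertices and at most $\delta n^3$ triangles has a set of at most $\varepsilon n^2$ edges meeting all its triangles.
\end{theorem}

The same statement follows for a directed graph $D$, with a different $\delta$. Indeed, take three copies $v_0,v_1,v_2$ of each vertex $v$, and for each arc $uv$ add the undirected edges $u_0v_1$, $u_1v_2$ and $u_2v_0$. The resulting graph has $3n$ vertices, and its triangles correspond three-to-one to those of $D$. A set of edges meeting all its triangles thus projects to a set of at most as many arcs meeting all triangles of $D$.

\section{Fractional packing}
\label{sec:fract}

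Both of our theorems rest on the following rounding lemma.

\begin{lemma}
\label{lm:round}
Let $D$ be an arc-weighted directed multigraph and let $c:E(D)\to[0,\infty)$. There is a set $F$ of arcs of weight at most $\rho\sum_e w(e)c(e)$ that meets every triangle $T$ with $c(T)\ge1$.
\end{lemma}

\begin{proof}
Choose $x_v\in[0,1]$ uniformly and independently for each vertex $v$, and put an arc $e$ from $u$ to $v$ into $F$ if
\[3c(e)\ge1+x_u-x_v.\]
The right sides add up to $3$ around any triangle. Hence, every triangle $T$ with $c(T)\ge1$ has an arc in $F$.

Fix an arc $e$ from $u$ to $v$ and let $s=3c(e)$. The probability that $e\in F$ is the probability that the two independent uniform variables $x_u$ and $1-x_v$ have sum at most~$s$. This is at most $s/2$ if $s\le1$ or $s\ge2$, being $s^2/2$ and $1$, respectively. For $1\le s\le2$, it equals
\[1-\frac{(2-s)^2}{2}=(2-\sqrt2)s-\frac{(s-\sqrt2)^2}{2}.\]
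So, the probability never exceeds $(2-\sqrt2)s=\rho\,c(e)$. The expected weight of $F$ is therefore at most $\rho\sum_e w(e)c(e)$, and some outcome is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fract}]
Apply Lemma~\ref{lm:round} to a fractional triangle cover of weight $\nu^*_t(D)$.
\end{proof}

\section{Non-fractional packing}
\label{sec:nfract}

To prove Theorem~\ref{thm:main}, we apply Lemma~\ref{lm:round} to a function of total value at most about $\nu_t(D)$ that nearly covers all but $O(n^2)$ triangles. We find this function by replacing the covering constraints with penalties. Fix $\varepsilon\in(0,1/2)$. For a directed graph $D$ and a function $c:E(D)\to[0,\infty)$, let $z(T)=\max\{0,1-c(T)\}$ be the \emph{deficit} of a triangle $T$, and set
\[\Phi_D(c)=\sum_{e\in E(D)}\Bigl(c(e)+\frac{\varepsilon}{2}c(e)^2\Bigr)+\frac{\varepsilon^2}{3}\sum_{T\in T(D)}z(T)^3.\]
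The quadratic terms are a standard device from convex optimization. They will ensure that the minimum of $\Phi_D$ drops by little more than one when a suitable triangle is deleted.

The next lemma plays the role usually taken by the Frankl--R\"odl theorem or by its fractional form due to Kahn~\cite{Kah96}, but its proof uses no randomness. Objective functions with penalties also appear in recent work on hypergraph matchings by Qiao, Lu and Song~\cite{QiaLS26}.

\begin{lemma}
\label{lm:penalty}
For every directed graph $D$, there is a function $c:E(D)\to[0,\infty)$ with $\Phi_D(c)\le(1+19\varepsilon)\nu_t(D)$.
\end{lemma}

\begin{proof}
We use induction on the number of arcs. If $D$ has no triangle, take $c=0$. Otherwise, let $c\ge0$ minimize $\Phi_D$; a minimizer exists since $\Phi_D$ is continuous and $\Phi_D(c)\ge\sum_e c(e)$. Put $m(T)=\varepsilon^2z(T)^2$. The partial derivatives of $\Phi_D$ at $c$ satisfy
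\begin{equation}
\partial_e\Phi_D(c)=1+\varepsilon c(e)-\sum_{T\ni e}m(T)\ge0,\quad\mbox{with equality if }c(e)>0.
\label{eq:opt}
\end{equation}
Choose a triangle $T_0$ with $c(T_0)$ as small as possible. Then $c(T_0)\le1$, since otherwise $m=0$ and \eqref{eq:opt} forces $c=0$, which is absurd. Let $D'=D\setminus T_0$, and let $S$ be the set of triangles containing an arc of $T_0$. Summing \eqref{eq:opt} over the arcs of $T_0$ gives $m(S)\le3(1+\varepsilon)$. As no deficit exceeds $z(T_0)=1-c(T_0)$, we obtain
\begin{equation}
\Phi_D(c)-\Phi_{D'}(c)\le(1+\varepsilon)c(T_0)+\frac{z(T_0)}{3}\,m(S)\le1+\varepsilon,
\label{eq:drop}
\end{equation}
where $c$ also stands for its restriction to $E(D')$.

We next show that $c$ nearly minimizes $\Phi_{D'}$. For an arc $e$ of $D'$, let $d(e)$ be the sum of $m(T)$ over the triangles $T\in S$ containing $e$, so that $\partial_e\Phi_{D'}(c)=\partial_e\Phi_D(c)+d(e)$. Two arcs lie together in at most one triangle, and so $d(e)\le3\varepsilon^2$. Moreover, $\sum_e d(e)\le2m(S)\le9$, whence $\sum_e d(e)^2\le27\varepsilon^2$. Consider any $c':E(D')\to[0,\infty)$ and put $h=c'-c$. By \eqref{eq:opt}, we have $\partial_e\Phi_D(c)h(e)\ge0$ for every arc $e$ of $D'$. Since $\Phi_{D'}$ stays convex when the terms $\frac{\varepsilon}{2}c(e)^2$ are omitted, it follows that
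\begin{align*}
\Phi_{D'}(c')-\Phi_{D'}(c)
&\ge\sum_{e\in E(D')}\Bigl(\partial_e\Phi_{D'}(c)h(e)+\frac{\varepsilon}{2}h(e)^2\Bigr)\\
&\ge\sum_{e\in E(D')}\Bigl(d(e)h(e)+\frac{\varepsilon}{2}h(e)^2\Bigr)
\ge-\sum_{e\in E(D')}\frac{d(e)^2}{2\varepsilon}\ge-18\varepsilon.
\end{align*}
Together with \eqref{eq:drop}, this yields $\Phi_D(c)\le\Phi_{D'}(c')+1+19\varepsilon$. By induction, we can choose $c'$ with $\Phi_{D'}(c')\le(1+19\varepsilon)\nu_t(D')$. As $\nu_t(D')\le\nu_t(D)-1$, the lemma is proved.
\end{proof}

It remains to combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\varepsilon\in(0,1/2)$ and take $c$ from Lemma~\ref{lm:penalty}. Since $\nu_t(D)\le n^2/3$, we have $\Phi_D(c)\le4n^2$. Lemma~\ref{lm:round} applied to $c/(1-\varepsilon)$ gives a set $F$ of arcs that meets every triangle of deficit at most $\varepsilon$ and satisfies
\[\lvert F\rvert\le\rho\,\frac{1+19\varepsilon}{1-\varepsilon}\,\nu_t(D)\le\rho(1+40\varepsilon)\nu_t(D)\le\rho\,\nu_t(D)+24\varepsilon n^2.\]
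Each triangle of $D\setminus F$ contributes more than $\varepsilon^5/3$ to $\Phi_D(c)$, so there are at most $12\varepsilon^{-5}n^2$ of them. If $n$ is large in terms of $\varepsilon$, the directed form of Theorem~\ref{thm:removal} shows that at most $\varepsilon n^2$ further arcs meet them all. Hence, $\tau_t(D)\le\rho\,\nu_t(D)+25\varepsilon n^2$ for all such $n$. Since $\varepsilon$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\end{document}
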